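\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\addtokomafont{title}{\rmfamily}
\addtokomafont{section}{\rmfamily}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{facts}[theo]{Facts about composition algebras}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{exas}[theo]{Examples}
\newtheorem{probs}[theo]{Open Problems}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\N}{\mathrm{N}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\gal}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}

\title{Images of Multilinear Polynomials on Composition Algebras}
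\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that the image of a multilinear polynomial on a composition
algebra is a vector subspace, whatever the ground field. This settles the
L'vov--Kaplansky conjecture for $2\times2$ matrices over every field,
together with its analogues for all quaternion and octonion algebras. In
characteristic different from two, the same conclusion holds for Jordan
algebras of non-degenerate bilinear forms. It fails for the Jordan algebra
of hermitian $3\times3$ matrices over the real octonions.
\end{abstract}

\section*{Introduction}

A multilinear polynomial $f$ in $m$ non-commuting variables defines a map
$A^m\to A$ on any algebra~$A$. Its image $f(A)$ is invariant under scalars
and under automorphisms, but there is no evident reason for it to be closed
under addition. L'vov asked whether $f(A)$ is a vector space if $A$ is the
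matrix algebra $F^{n\times n}$ over a field~$F$, see
\cite[Problem~1.98]{Dniester}. The positive answer is known as the
\emph{L'vov--Kaplansky conjecture}; a survey is given in~\cite{Survey}. The
conjecture has also been proposed for finite-dimensional simple algebras
that need not be associative, see \cite{MYS,KMPR}.

The algebra $F^{2\times2}$ is the split composition algebra of dimension
four. The other composition algebras of dimension greater than two are the
quaternion division algebras and the octonion algebras. Already for
$F^{2\times2}$, the problem depends on the arithmetic of~$F$. For instance,
if $f$ takes a value of non-zero trace and a non-scalar value, one has to
find, for each $d\in F$, a value of trace~$1$ and determinant~$d$. The known
proofs do this by extracting square roots, or by the intermediate value
theorem.

In this paper, we remove all assumptions on the field. For every composition
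algebra~$C$ over~$F$ and every multilinear polynomial~$f$, we show that
$f(C)$ is one of $\{0\}$, $F$, the hyperplane $1^\perp$ of elements of trace
zero, or~$C$ (see~\ref{main}). Finite fields and fields of characteristic
two are included, and $f$ may involve the standard involution and the trace.
In particular, the L'vov--Kaplansky conjecture is true for $n=2$
(see~\ref{LK}). The method also applies to Jordan algebras of bilinear forms
(see~\ref{spin}), while hermitian $3\times3$ matrices give counterexamples
to the generalized conjecture (see~\ref{albert}). We obtain no result on
$F^{n\times n}$ for $n\ge3$.

We use an orbit lemma from the work of Knarr and Stroppel~\cite{KS}. They sort
the subalgebras of an octonion algebra by the radical of the norm, and show
that isomorphic subalgebras containing~$1$ lie in one orbit under
automorphisms. Every element of $C\smallsetminus F$ spans a subalgebra
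together with~$1$. So it suffices to reach one subalgebra of dimension two
from each orbit, and we may choose its position to suit~$f$. If the polar
form is non-degenerate on the subalgebra, we take it as the start of the
doubling process. The difficult case is the local algebra $F+Fn$ with
$n^2=0$, for $\Char F\ne2$. Here we first use a derivation to produce a
family of values whose form is independent of the parameters of the doubling
(see~\ref{key}). We then choose the parameters such that the family meets a
local subalgebra outside~$F$ and its radical.

The conjecture for $n=2$ was proved by Kanel-Belov, Malev and
Rowen~\cite{KMR} over quadratically closed fields, and by Malev~\cite{M14}
over~$\mathbb{R}$. For an arbitrary field, Malev showed that the image is
$\{0\}$ or~$F$, or contains all matrices of trace zero. He treated
Hamilton's quaternions in~\cite{M21}. Octonion algebras are considered
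in~\cite{KMPR}, in characteristic different from two and under a hypothesis
that covers the real division algebra and quadratically closed fields. The
argument there moves one non-zero pure element to a multiple of any other;
in a split algebra the nilpotent elements need a separate treatment, and we
do not rely on that result. See~\cite{dMS} for a recent account of the known
cases, \cite{CdM} for polynomials with involution, and~\cite{Asym} for
complex matrices that are large relative to the degree.

Two of our tools are borrowed. The comparison of two evaluations that differ
in as few places as possible is due to Malev \cite[Lemma~3]{M14};
Proposition~\ref{key} refines it. Evaluations on the basis obtained by
doubling are used in \cite{M21,KMPR}, and gradings are applied to the
conjecture in~\cite{GdM}.

\section{Composition algebras}

A \emph{composition algebra} over a field~$F$ is an algebra~$C$ with~$1$ and
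with a multiplicative quadratic form~$\N$ whose polar form
$(x|y)=\N(x+y)-\N(x)-\N(y)$ is non-degenerate. Its dimension is $1$, $2$,
$4$ or~$8$. We call~$C$ \emph{split} if $\N$ vanishes on some non-zero
element. A \emph{composition subalgebra} is a subalgebra containing~$1$ on
which the polar form is non-degenerate. We identify $F$ with~$F1$, and write
$\T(x)=(x|1)$ and $\gal{x}=\T(x)-x$. The elements of $1^\perp$ are called
\emph{pure}. By a \emph{nilpotent} element we mean a \emph{non-zero} element
of norm and trace zero.

\begin{facts}\label{facts}
Let $C$ be a composition algebra over~$F$.
\begin{enumerate}
\item\label{inv} The standard involution $x\mapsto\gal{x}$ is an
  anti-automorphism, and commutes with the group $\Aut_F(C)$ of $F$-linear
  automorphisms. We have $x^2-\T(x)x+\N(x)=0$. Orthogonal pure elements
  anti-commute. See {\upshape\cite[Ch.\,1]{SV}}.
\item\label{double} Let $D\ne C$ be a composition subalgebra. Then $D$ is
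  associative, and $D^\perp$ contains elements~$w$ with $\N(w)\ne0$. For
  each of these, $D+Dw$ is a composition subalgebra of twice the dimension,
  with $Dw\subseteq D^\perp$ and
  \[
    (x+yw)(x'+y'w)=\bigl(xx'-\N(w)\gal{y'}y\bigr)
                   +\bigl(y'x+y\gal{x'}\bigr)w .
  \]
  Conversely, for an associative composition algebra~$D$ and any value
  $\N(w)\in F^\times$, this formula defines a composition algebra. See
  {\upshape\cite[Section~1.5]{SV}}.
\item\label{split} Split composition algebras of equal dimension over~$F$
  are isomorphic, see {\upshape\cite[1.8.1]{SV}}. Those of dimension at
  least four contain $F^{2\times2}$ as a composition subalgebra.
\item\label{orbit} Let $C$ be split, with $\dim C\ge4$. Elements of
  $C\smallsetminus F$ with equal norm and equal trace lie in one orbit under
  $\Aut_F(C)$. For $F^{2\times2}$ this is the rational canonical form; for
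  octonions see {\upshape\cite[4.4]{KS}}.
\end{enumerate}
\end{facts}

\begin{defi}
A \emph{multilinear monomial} in $x_1,\dots,x_m$ (where $m\ge1$) is an
expression formed from these variables, each used exactly once, by
multiplication and the standard involution. Any order and any bracketing are
allowed. A \emph{multilinear polynomial} is an $F$-linear combination~$f$ of
such monomials, and $f(C)$ is the image of the resulting map $C^m\to C$.
Ordinary multilinear polynomials are those in which the involution does not
occur.
\end{defi}

\begin{lemm}\label{formal}
Let $f$ be a multilinear polynomial.
\begin{enumerate}
\item\label{cone} The map $f$ commutes with automorphisms. So $f(C)$ is
  invariant under $\Aut_F(C)$, and under multiplication by scalars.
\item\label{graded} If $C=\bigoplus_\gamma C_\gamma$ is a grading by an
  abelian group, with components invariant under the involution, then $f$
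  maps $C_{a_1}\times\dots\times C_{a_m}$ into $C_{a_1+\dots+a_m}$.
\item\label{leibniz} If $\partial$ is a derivation commuting with the
  involution then
  \[
    \partial f(x_1,\dots,x_m)=\sum_{l=1}^m
      f(x_1,\dots,\partial x_l,\dots,x_m).
  \]
\item\label{extend} For subspaces $V_i$ of\/~$C$, the span of
  $f(V_1\times\dots\times V_m)$ is compatible with extension of the ground
  field.
\end{enumerate}
\end{lemm}
\begin{proof}
Assertion~\ref{extend} and the invariance under scalars follow from
multilinearity. The rest follows by induction on the construction of a
monomial.
\end{proof}

\section{Multilinear maps}

This section uses linear algebra only. We include the proof of Malev's lemma
because it is the model for what follows.

\begin{lemm}[{\cite[Lemma~3]{M14}}]\label{plane}
The image of a multilinear map into a vector space of dimension at most two
is a subspace.
\end{lemm}
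\begin{proof}
We may assume that the map~$f$ has two linearly independent values $f(x)$
and~$f(y)$. Choose the tuples $x$ and~$y$ such that
$I=\{i\mid x_i\ne y_i\}$ is as small as possible. If $z\notin\{x,y\}$ has
$z_i\in\{x_i,y_i\}$ for all~$i$ then $f(z)$ is a multiple of both $f(x)$
and~$f(y)$, so $f(z)=0$. Substitute $sx_i+ty_i$ in one position $i\in I$,
substitute $x_j+y_j$ in the other positions $j\in I$, and keep the rest. The
value is $sf(x)+tf(y)$.
\end{proof}

\begin{defi}
Let $\Gamma$ be a finite vector space over~$\FF_2$. Let
$A=\bigoplus_{\gamma\in\Gamma}Fe_\gamma$ be a vector space over~$F$, where
$e_0\ne0$, but other $e_\gamma$ may be zero. For
$\Delta\subseteq\Gamma$, a vector is of \emph{shape}~$\Delta$ if its
non-zero components are exactly those indexed by~$\Delta$.

The \emph{degree} of $a\in\Gamma^m$ is $|a|=a_1+\dots+a_m$. For a
multilinear map $f\colon A^m\to A$ we abbreviate
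$f[a]=f(e_{a_1},\dots,e_{a_m})$. We call $f$ \emph{graded} if
$f[a]\in Fe_{|a|}$ for each~$a$. The \emph{support} of~$f$ is
$S=\{a\mid f[a]\ne0\}$. It is the disjoint union of
\[
  S_0=\{a\in S\mid |a|=0\}\quad\text{and}\quad
  S_1=\{a\in S\mid |a|\ne0\}.
\]
Let $\Lambda$ be a subgroup of~$\Gamma$. We call $b,b'\in S_1$
\emph{$\Lambda$-neighbours} if they differ in exactly one position, and
$|b|+|b'|\in\Lambda$.
\end{defi}

Neighbours $b,b'$ have different degrees. By linearity in the position where
they differ, the image of a graded map~$f$ then contains the plane
$Fe_{|b|}+Fe_{|b'|}$.

In the next result, it is essential that $c$ and~$\Delta$ are chosen
before~$f$.

\begin{prop}\label{key}
Let $F$ have more than two elements. Let $S\subseteq\Gamma^m$ satisfy
$S_0\ne\emptyset\ne S_1$, and assume that each member of~$S_1$ has a
$\Lambda$-neighbour. Then there are a set $\Delta\subseteq\Gamma$ and an
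element $c\in\Delta$ with the following properties. The set $\Delta$
consists of at least two degrees of members of~$S_1$, and lies in
$c+\Lambda$. For \emph{every} graded multilinear map~$f$ with support~$S$,
we have:
\begin{enumerate}
\item\label{keyPlane} The image of~$f$ contains $Fe_0+Fe_c$.
\item\label{keyShape} For each $v$ of shape~$\Delta$ there is
  $\mu\in F^\times$ such that $e_0+\mu v$ lies in the image of~$f$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\omega(0)=0$, put $\omega(\gamma)=1$ for
$\gamma\in\Lambda\smallsetminus\{0\}$, and $\omega(\gamma)=2$ for
$\gamma\notin\Lambda$. Define $d(x,y)=\sum_i\omega(x_i+y_i)$ for
$x,y\in\Gamma^m$. Choose $(a,b)\in S_0\times S_1$ such that $k=d(a,b)$ is
minimal. Put $c=|b|$ and $I=\{i\mid a_i\ne b_i\}$; this set is not empty.

For $J\subseteq I$, let $a^J$ be the tuple that agrees with~$b$ on~$J$ and
with~$a$ elsewhere. If $\emptyset\ne J\ne I$ then $d(a,a^J)<k$ and
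$d(a^J,b)<k$. So $a^J$ lies neither in~$S_1$ nor in~$S_0$, and
\begin{equation}\label{between}
  f[a^J]=0\quad\text{for }\emptyset\ne J\ne I.
\end{equation}
The substitution used in~\ref{plane} now yields every value $sf[a]+tf[b]$.
This proves~\ref{keyPlane}.

Choose a $\Lambda$-neighbour $b'$ of~$b$, and let $l$ be the position where
they differ. Then $\delta=b_l+b'_l$ lies in $\Lambda\smallsetminus\{0\}$,
and $c'=|b'|=c+\delta$ is not zero. There are two cases.

\emph{Assume $l\in I$.} Then $b'_l\ne a_l$ because otherwise $d(a,b')<k$.
The elements $a_l+b_l$ and $a_l+b'_l$ are thus non-zero, and congruent
modulo~$\Lambda$. So $d(a,b')=k$, and \eqref{between} holds for the pair
$(a,b')$ as well. We substitute $se_{a_l}+te_{b_l}+t'e_{b'_l}$ in
position~$l$, substitute $e_{a_i}+e_{b_i}$ for $i\in I\smallsetminus\{l\}$,
and $e_{a_i}$ for $i\notin I$. The value is $sf[a]+tf[b]+t'f[b']$. So
\ref{keyShape} holds with $\Delta=\{c,c'\}$.

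\emph{Assume $l\notin I$.} Let $\tilde a^J$ be obtained from~$a^J$ by
replacing the entry $a_l$ with~$b'_l$; then $\tilde a^I=b'$. Abbreviating
$k_J=\sum_{i\in I\smallsetminus J}\omega(a_i+b_i)$, we have
\[
  d(\tilde a^J,b')=k_J\quad\text{and}\quad d(a,\tilde a^J)=k+1-k_J .
\]
If $\tilde a^J\in S_0$ then $k_J\ge k$, so $J=\emptyset$. This is impossible
since $|\tilde a^\emptyset|=\delta\ne0$. If $\tilde a^J\in S_1$ then
$k_J\le1$. This means that $J=I$, or that $J=I\smallsetminus\{r\}$ with
$a_r+b_r\in\Lambda\smallsetminus\{0\}$. Write
$b^r=\tilde a^{I\smallsetminus\{r\}}$ and $R=\{r\in I\mid b^r\in S\}$. For
$r\in R$, the degree $|b^r|=c'+a_r+b_r$ is non-zero, lies in $c+\Lambda$,
and is different from~$c'$. We put
\[
  \Delta=\{c,c'\}\cup\{\,|b^r|\mid r\in R\}.
\]
For $i\in I\cup\{l\}$, we substitute $e_{a_i}+t_ie_{b'_i}$ with
$t_i\in F^\times$. In the other positions we substitute~$e_{a_i}$. By
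\eqref{between} and the preceding discussion, the value is
\begin{equation}\label{family}
  f[a]+\Bigl(\prod_{i\in I\cup\{l\}}t_i\Bigr)
  \Bigl(f[b']+t_l^{-1}f[b]+\sum_{r\in R}t_r^{-1}f[b^r]\Bigr).
\end{equation}
In the last bracket, only the term $f[b']$ has degree~$c'$. Each of the
other terms runs through the non-zero vectors of its degree, and they do so
independently. As $F$ has more than two elements, each member of $F^\times$
is a sum of any prescribed positive number of members of~$F^\times$.

Given $v$ of shape~$\Delta$, we can therefore make the last bracket equal to
the multiple of~$v$ whose component of degree~$c'$ is~$f[b']$. Since
$f[a]\in F^\times e_0$, a scalar multiple of~\eqref{family} has the form
required in~\ref{keyShape}.

In both cases, the definition of $c$ and~$\Delta$ involves only $S$
and~$\Lambda$.
\end{proof}

\section{Characteristic different from two}

In this section we assume $\Char F\ne2$. Let $C$ be a composition algebra of
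dimension~$2^r$ with $r\in\{2,3\}$, and let $f$ be a multilinear polynomial.
We write $\eps_1,\dots,\eps_r$ for the standard basis of $\Gamma=\FF_2^r$,
and fix a subgroup $\Lambda$ of order four in~$\Gamma$.

\begin{defi}
A \emph{frame} of~$C$ is a sequence $w_1,\dots,w_r$ with $\N(w_i)\ne0$ and
$w_i\in D_{i-1}^\perp$, where $D_0=F$ and $D_i=D_{i-1}+D_{i-1}w_i$. Given a
frame, we put $e_0=1$, and $e_{\gamma+\eps_i}=e_\gamma w_i$ for $\gamma$ in
the span of $\eps_1,\dots,\eps_{i-1}$.
\end{defi}

By~\ref{facts}\ref{double}, the $e_\gamma$ form an orthogonal basis, with
\[
  e_\gamma e_\delta\in F^\times e_{\gamma+\delta}\quad\text{and}\quad
  \N(e_\gamma)=\prod_i\N(w_i)^{\gamma_i},
\]
where the exponents are read in $\{0,1\}$. The multiplication table depends
only on the values $\N(w_i)$. By~\ref{formal}\ref{graded}, the map $f$ is
graded with respect to each frame.

\begin{lemm}\label{support}
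The support $S$ of~$f$ is the same for all frames of\/~$C$.
\end{lemm}
\begin{proof}
Extend scalars to an algebraic closure, and rescale each $w_i$ to have
norm~$1$. This multiplies each $e_\gamma$ by a non-zero scalar, and so does
not change the support. After rescaling, the multiplication table and the
involution no longer depend on the frame.
\end{proof}

\begin{lemm}\label{neighbour}
Each member of $S_1$ has a $\Lambda$-neighbour.
\end{lemm}
\begin{proof}
Let $b\in S_1$ have degree~$c$, and pick
$\delta\in\Lambda\smallsetminus\{0,c\}$. Put $u=e_\delta$, and let $H$ be
the quaternion subalgebra spanned by $1,e_c,e_\delta,e_{c+\delta}$. If
$C=H$, define $\partial x=[u,x]=ux-xu$. Otherwise, write $C=H+Hw$ with one
of the remaining basis elements~$w$, and define
\[
  \partial(x+yw)=[u,x]-(yu)w .
\]
This is an infinitesimal version of the automorphisms in \cite[4.2]{KS}. To
see that it is a derivation, take $z=x+yw$ and $z'=x'+y'w$, and use
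$\gal{u}=-u$. The component of $\partial(z)z'+z\partial(z')$ in~$H$ is
\[
  [u,xx']+\N(w)\gal{y'}yu-\N(w)u\gal{y'}y=[u,\,xx'-\N(w)\gal{y'}y],
\]
and its coefficient at~$w$ is
\[
  y'[u,x]-yu\gal{x'}-y'ux+y[u,\gal{x'}]=-(y'x+y\gal{x'})u .
\]
These are the components of $\partial(zz')$. From $\partial1=0$ and
$\partial C\subseteq1^\perp$ we see that $\partial$ commutes with the
involution.

We have $\partial e_\gamma\in Fe_{\gamma+\delta}$ for all~$\gamma$, and
$\partial e_c=2ue_c\ne0$. So $\partial f[b]\ne0$.
By~\ref{formal}\ref{leibniz}, there is a position where adding~$\delta$ to
the entry of~$b$ gives a member of~$S$. Its degree $c+\delta$ is not zero.
\end{proof}

The next lemma puts the subalgebras of dimension two into the positions
required by~\ref{key}.

\begin{lemm}\label{position}
\begin{enumerate}
\item\label{posAniso} Let $v\in1^\perp$ with $\N(v)\ne0$, and let
  $c\in\Gamma\smallsetminus\{0\}$. Then there is a frame with $Fe_c=Fv$.
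\item\label{posNil} Let $C$ be split. Let
  $\Delta\subseteq\Gamma\smallsetminus\{0\}$ have at least two elements, and
  lie in a coset of~$\Lambda$. Then there is a frame for which some element
  of shape~$\Delta$ is nilpotent.
\end{enumerate}
\end{lemm}
\begin{proof}
Start with a frame such that $w_1=v$. For any linear bijection~$\varphi$
of~$\Gamma$, the elements $e_{\varphi(\eps_i)}$ form a frame again, and its
basis satisfies $Fe'_\gamma=Fe_{\varphi(\gamma)}$. Choosing
$\varphi(c)=\eps_1$, we obtain~\ref{posAniso}.

In~\ref{posNil}, the set $\Delta$ has two, three or four elements.
Accordingly, let $(z_\gamma)_{\gamma\in\Delta}$ be
\[
  (1,-1),\qquad(-2,-2,4),\qquad\text{or}\qquad(1,1,-1,-1).
\]
These scalars are non-zero, and their sum is zero. The only non-trivial
linear relation that can hold in~$\Delta$ is that the sum of all its
elements vanishes, and this needs at least three elements. In that case, the
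product of the $z_\gamma$ is a square. So there is a homomorphism
$\chi\colon\Gamma\to F^\times/F^{\times2}$ with $z_\gamma\in\chi(\gamma)$
for all $\gamma\in\Delta$.

By repeated doubling, we construct a composition algebra~$C'$ of
dimension~$2^r$ with a frame such that $\N(w_i)\in\chi(\eps_i)$. Then
$\N(e_\gamma)\in\chi(\gamma)$ for all~$\gamma$. For $\gamma\in\Delta$, pick
$v_\gamma\in F^\times$ with $v_\gamma^2\N(e_\gamma)=z_\gamma$. The element
$\sum_{\gamma\in\Delta}v_\gamma e_\gamma$ is pure, and has norm zero. So
$C'$ is split, and $C'\cong C$ by~\ref{facts}\ref{split}.
\end{proof}

\begin{theo}\label{odd}
If $S_1=\emptyset$ then $f(C)\in\{\{0\},F\}$. If $S_1\ne\emptyset=S_0$ then
$f(C)=1^\perp$. If neither $S_0$ nor $S_1$ is empty then $f(C)=C$.
\end{theo}
\begin{proof}
The first assertion is clear. Assume $S_1\ne\emptyset$. We show first that
$f(C)$ contains each $v\in1^\perp\smallsetminus\{0\}$. Pick $b\in S_1$, and
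a $\Lambda$-neighbour $b'$ by~\ref{neighbour}. By~\ref{support}, the image
contains $Fe_{|b|}+Fe_{|b'|}$ for \emph{every} frame. If $\N(v)\ne0$ then
$v\in f(C)$ by~\ref{position}\ref{posAniso}. If $\N(v)=0$ then $C$ is split,
and $f(C)$ contains some nilpotent element by~\ref{position}\ref{posNil}. So
it contains~$v$, by~\ref{facts}\ref{orbit}. If $S_0=\emptyset$ then
$f(C)\subseteq1^\perp$, and the second assertion follows.

Now assume also $S_0\ne\emptyset$; then $F\subseteq f(C)$. It remains to
consider $\alpha+v$ with $\alpha\in F^\times$ and
$v\in1^\perp\smallsetminus\{0\}$. Take $c$ and~$\Delta$ from~\ref{key}.
By~\ref{support}, the conclusions of~\ref{key} hold for every frame, with
these same $c$ and~$\Delta$.

If $\N(v)\ne0$, choose a frame with $Fe_c=Fv$. Then $\alpha+v\in f(C)$
by~\ref{key}\ref{keyPlane}. If $\N(v)=0$, choose a frame that admits a
nilpotent element~$n$ of shape~$\Delta$. By~\ref{key}\ref{keyShape}, we have
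$\alpha+\alpha\mu n\in f(C)$ for some $\mu\in F^\times$. This element lies
outside~$F$, and has the same norm and trace as $\alpha+v$. So
$\alpha+v\in f(C)$ by~\ref{facts}\ref{orbit} and~\ref{formal}\ref{cone}.
\end{proof}

\section{Characteristic two}

Now let $\Char F=2$ and $\dim C\ge4$. Then $F\subseteq1^\perp$, and the
doubling process has to start with a composition subalgebra~$E$ of dimension
two. These subalgebras are the spaces $F+Fp$ with $\T(p)\ne0$, and they
satisfy $E\cap1^\perp=F$.

Choose such an~$E$, choose $w\in E^\perp$ with $\N(w)\ne0$, and put
$H=E+Ew$. If $C\ne H$, choose also $w'\in H^\perp$ with $\N(w')\ne0$.
By~\ref{facts}\ref{double}, the decomposition
\[
  C=E\oplus Ew\qquad\text{or}\qquad
  C=E\oplus Ew\oplus Ew'\oplus(Ew)w'
\]
is a grading $C=\bigoplus_{\gamma\in\Gamma}C_\gamma$ by $\Gamma=\FF_2$ or
$\Gamma=\FF_2^2$. Its components are invariant under the involution, and all
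except $C_0=E$ lie in~$1^\perp$.

For $a\in\Gamma^m$, put $W_a=f(C_{a_1}\times\dots\times C_{a_m})$.
By~\ref{formal}\ref{graded} and~\ref{plane}, the set $W_a$ is a
\emph{subspace} of~$C_{|a|}$. The span $U$ of $f(C)$ is the sum of all
the~$W_a$, so
\begin{equation}\label{span}
  U\cap C_\gamma=\sum_{|a|=\gamma}W_a .
\end{equation}
We write $K$ for an algebraic closure of~$F$, and indicate extension of
scalars by a subscript.

\begin{lemm}\label{components}
Assume $W_a\ne\{0\}$.
\begin{enumerate}
\item\label{compE} If $W_a\subseteq E$ then $W_a\in\{F,E\}$.
\item\label{compEw} If $W_a\subseteq Ew$ then $W_a=Ew$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $\varphi$ be an automorphism of~$H_K$ that preserves $E_K$ and~$E_Kw$.
If $C\ne H$, we extend it by $\varphi(x+yw')=\varphi(x)+\varphi(y)w'$. The
resulting automorphism of~$C_K$ preserves every component of the grading. So
it preserves $(W_a)_K$, by~\ref{formal}\ref{cone},\,\ref{extend}. We use
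conjugation by~$w$ and by invertible elements $s\in E_K$. For $x,y\in E_K$,
these maps are
\[
  x+yw\mapsto\gal{x}+\gal{y}w\qquad\text{and}\qquad
  x+yw\mapsto x+(s\gal{s}^{\,-1}y)w .
\]
If $W_a\subseteq E$ contains some $x\notin F$ then the first map shows that
it contains $x+\gal{x}=\T(x)\ne0$. This gives~\ref{compE}.

Identify $E_K$ with $K\times K$; the involution swaps the factors. For
$s=(t,1)$ with $t\notin\{0,1\}$, the second map has the distinct eigenvalues
$t$ and~$t^{-1}$ on $E_Kw$. Its eigenspaces are spanned by $(1,0)w$
and~$(0,1)w$, and they are swapped by the first map. So $E_Kw$ has no proper
non-zero invariant subspace, and \ref{compEw} follows.
\end{proof}

\begin{lemm}\label{spanLemma}
If $f(C)\not\subseteq F$ then $1\in U$ and $U\cap Ew\ne\{0\}$.
\end{lemm}
\begin{proof}
The space $U_K$ is invariant under $\Aut_K(C_K)$. Pick
$z\in U\smallsetminus F$, and let $\alpha,\beta\in K$ be the roots of
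$X^2-\T(z)X+\N(z)$. The algebra $C_K$ is split, and contains $K^{2\times2}$.
By~\ref{facts}\ref{orbit}, the space $U_K$ contains
$\left(\begin{smallmatrix}\alpha&t\\0&\beta\end{smallmatrix}\right)$ for
each $t\in K^\times$. The difference of two such matrices is nilpotent. So
$U_K$ contains all nilpotent elements of~$C_K$.

Among these is the element $(1,0)w$ of~$E_Kw$, and so are the three summands
in
\[
  1=\begin{pmatrix}1&1\\1&1\end{pmatrix}
   +\begin{pmatrix}0&1\\0&0\end{pmatrix}
   +\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Both assertions thus hold over~$K$, and hence over~$F$.
\end{proof}

\begin{theo}\label{even}
If $f(C)\not\subseteq F$ then $f(C)\in\{1^\perp,C\}$.
\end{theo}
\begin{proof}
From \eqref{span}, \ref{components} and~\ref{spanLemma} we obtain
$F\cup Ew\subseteq f(C)$, for every choice of $E$ and~$w$.

Consider $v\in1^\perp\smallsetminus F$. If $\N(v)\ne0$, we use
non-degeneracy of the polar form to find~$p$ with $(p|1)=1$ and $(p|v)=0$.
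Taking $E=F+Fp$ and $w=v$, we get $v\in f(C)$. If $\N(v)=0$ then $C$ is
split. We let $E$ consist of the diagonal matrices in
$F^{2\times2}\subseteq C$, and put
$w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $Ew$
contains a nilpotent element, and $v\in f(C)$ by~\ref{facts}\ref{orbit}. So
$1^\perp\subseteq f(C)$.

Finally, assume $f(C)\not\subseteq1^\perp$, and consider any
$p\notin1^\perp$. Take $E=F+Fp$. Some $W_a$ is not contained in~$1^\perp$.
Then $|a|=0$, and $W_a=E$ by~\ref{components}\ref{compE}. So $p\in f(C)$.
\end{proof}

\section{The images}

\begin{theo}[Images on composition algebras]\label{main}
Let $C$ be a composition algebra over an arbitrary field~$F$, and let $f$ be
a multilinear polynomial over~$F$. Then $f(C)$ is one of
\[
  \{0\},\qquad F,\qquad 1^\perp,\qquad C .
\]
\end{theo}
\begin{proof}
For $\dim C\ge4$ this follows from \ref{odd} and~\ref{even}; note that
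$f(C)\subseteq F$ implies $f(C)\in\{\{0\},F\}$. If $\dim C\le2$ then $f(C)$
is a subspace by~\ref{plane}. It remains to consider $\dim C=2$ and
$f(C)=Fz$ with $z\ne0$. Here the involution is an automorphism, so
$\T(z)\in Fz$. Thus $Fz$ is $1^\perp$ or~$F$.
\end{proof}

\begin{coro}[The L'vov--Kaplansky conjecture for $n=2$]\label{LK}
Over any field~$F$, the image of a multilinear polynomial on $F^{2\times2}$
is $\{0\}$, the space of scalar matrices, the space of matrices of trace
zero, or $F^{2\times2}$. \qed
\end{coro}

\begin{coro}
On a simple alternative algebra that is not associative, the image of every
multilinear polynomial is a vector subspace.
\end{coro}
\begin{proof}
By Kleinfeld's theorem (see \cite[Ch.\,7]{ZSSS}), such an algebra is an
octonion algebra over its center. We apply~\ref{main} over that field.
\end{proof}

\begin{coro}
Let $\Char F\ne2$ and $\dim C\ge4$. Let $M$ be the Lie or Malcev algebra
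$1^\perp$, with the commutator as product. Then each multilinear
polynomial~$g$ in that product is either an identity of~$M$, or surjective.
\end{coro}
\begin{proof}
For $f=g(x_1-\gal{x_1},\dots,x_m-\gal{x_m})$ we have
$f(C)=g(M)\subseteq1^\perp$, and $F\cap1^\perp=\{0\}$.
\end{proof}

\begin{exas}
For $\dim C\ge4$, all four images occur for ordinary polynomials. The
polynomials $0$ and~$x_1$ give $\{0\}$ and~$C$. The commutator takes pure
values only, not all of them in~$F$, so its image is~$1^\perp$. Pure
elements satisfy $uv+vu=-(u|v)$, and the polar form is not zero
on~$1^\perp$. So $[x_1,x_2][x_3,x_4]+[x_3,x_4][x_1,x_2]$ has image~$F$.
\end{exas}

\section{Jordan algebras}

In this section, all polynomials are ordinary ones. Let $\Char F\ne2$, and
let $B$ be a non-degenerate symmetric bilinear form on a space~$V$ of finite
dimension $n\ge2$. The Jordan algebra $J=F\oplus V$ has neutral element~$1$,
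and $uv=B(u,v)$ for $u,v\in V$. Isometries of~$B$ extend to automorphisms
of~$J$. For real definite forms, the following result is due to Malev,
Yavich and Shayer~\cite{MYS}.

\begin{theo}[Jordan algebras of bilinear forms]\label{spin}
The image of a multilinear polynomial~$f$ on~$J$ is one of $\{0\}$, $F$,
$V$, $J$.
\end{theo}
\begin{proof}
We use ordered orthogonal bases $v_1,\dots,v_n$ of~$V$ in place of frames.
Let $\Gamma=\FF_2^n$, with standard basis $\eps_1,\dots,\eps_n$. Put $e_0=1$
and $e_{\eps_i}=v_i$, and put $e_\gamma=0$ otherwise. This defines a grading
of~$J$, so $f$ is graded. Its support does not depend on the basis, by the
argument in~\ref{support}.

Partition $\{1,\dots,n\}$ into blocks of size two or three. Let $\Lambda$ be
spanned by the elements $\eps_i+\eps_j$ with $i,j$ in a common block. Then
$\eps_i$ and $\eps_j$ are congruent modulo~$\Lambda$ only if $i,j$ lie in a
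common block. For $i\ne j$, put
\[
  \partial v_i=B(v_i,v_i)v_j,\qquad \partial v_j=-B(v_j,v_j)v_i,
\]
and let $\partial$ annihilate $1$ and the other basis vectors. This map is
skew with respect to~$B$, so it is a derivation. It has degree
$\eps_i+\eps_j$. As in~\ref{neighbour}, we infer that each member of~$S_1$
has a $\Lambda$-neighbour. The set $\Delta$ in~\ref{key} corresponds to two
or three indices from one block.

We need the analogue of~\ref{position}. Each non-isotropic vector belongs to
an orthogonal basis, in any prescribed place. If $B$ is isotropic then $V$
contains a hyperbolic plane $P\cong\langle1,-1\rangle$. For $n\ge3$, it also
contains a subspace $P\perp\langle d\rangle$ with $d\ne0$. That subspace is
isometric to $\langle2d,2d,-4d\rangle$ because both ternary forms are
isotropic, and have the same determinant modulo squares. In both diagonal
forms, the sum of the basis vectors is isotropic. Extending and reordering
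these bases, we obtain isotropic vectors of any prescribed shape consisting
of two or three of the~$\eps_i$.

By Witt's theorem, the non-zero isotropic vectors form one orbit under
isometries. This replaces~\ref{facts}\ref{orbit}, and the proof of~\ref{odd}
applies with $V$ in place of~$1^\perp$.
\end{proof}

The result does not carry over to Jordan algebras of degree three.

\begin{exam}\label{albert}
Let $C$ be a real composition algebra with positive definite norm. Let $J$
be the simple Jordan algebra of hermitian $3\times3$ matrices over~$C$, with
$x\circ y=\frac12(xy+yx)$. For $\dim C=8$, this is an Albert algebra. Write
$(x,y,z)=(x\circ y)\circ z-x\circ(y\circ z)$, and put
\[
  f=(x_1,x_2,x_3)\circ(x_4,x_5,x_6).
\]
We claim that $f(J)$ is not a subspace. In terms of matrix units, the
element $u=E_{ij}+E_{ji}$ with $i\ne j$ equals $(E_{ii},E_{ii},4u)$. So
$u\circ u=E_{ii}+E_{jj}$ lies in~$f(J)$, and the span of $f(J)$
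contains~$1$.

The trace form of~$J$ is associative, so associators have trace zero. If
$1\in f(J)$, there are thus $a,b\in J$ of trace zero with $a\circ b=1$.
Every element of~$J$ is mapped to a real diagonal matrix by some
automorphism, and automorphisms preserve the trace (see
\cite[Ch.\,III,\,IV]{FK}). So we may assume
$a=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$. The diagonal entries
of $a\circ b$ give $\lambda_ib_{ii}=1$. Hence
$\sum_i\lambda_i=0=\sum_i\lambda_i^{-1}$, and
\[
  \sum_i\lambda_i^2=\Bigl(\sum_i\lambda_i\Bigr)^2
   -2\lambda_1\lambda_2\lambda_3\sum_i\lambda_i^{-1}=0 .
\]
This is impossible for non-zero real numbers. So $1\notin f(J)$.
\end{exam}

\begin{probs}
\begin{enumerate}
\item The obstruction in~\ref{albert} depends on the ordering
  of~$\mathbb{R}$. Decide whether the image of every multilinear polynomial
  on the Albert algebra over an algebraically closed field is a subspace.
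\item Let $f$ be a multilinear polynomial over~$\mathbb{Q}$ that takes a
  value of non-zero trace on $\mathbb{Q}^{3\times3}$. Decide whether the
  identity matrix is a value of~$f$. For $2\times2$ matrices, the
  corresponding step uses a grading with one-dimensional components; its
  natural analogue needs a primitive cube root of unity.
\end{enumerate}
\end{probs}

\end{document}
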